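# Break or Loss of Smoothness? Minimax Discrimination of Changes in Evolutionary Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rapid change in a time-varying spectrum may be a structural break or a continuous but rough movement. We determine when data can tell the two apart. Under the null hypothesis the spectrum is any $\theta'$-Hölder function of time. Under the alternative it is $\theta$-Hölder, $\theta>\theta'$, except for breaks at unknown dates whose profiles over frequency are unknown and have smoothness $\beta$. Consistent discrimination is possible if and only if the break is of larger order than both $T^{-1/(2+1/\theta')}$ and $T^{-2/(4+1/\theta+1/\theta'+1/\beta)}$. There is no logarithmic factor. A single test attains this boundary for nonlinear, non-Gaussian series without knowing $\theta$, $\beta$ or the break size. For Gaussian series and a known date we find the exact limit of the minimax error, with explicit constants, over a large range of the parameters. We also obtain the minimax rate for dating a break.

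## 1 Introduction

Two descriptions of a nonstationary time series are in common use. In change-point analysis the parameters jump at a few dates [see, e.g., Bai and Perron (1998)]. In the theory of evolutionary spectra they move continuously [see Priestley (1965) and Dahlhaus (1997)]. The choice matters, because the first calls for splitting the sample and the second for smoothing.

Casini and Perron (2024), henceforth CP, brought the two together. They tested a smoothly varying spectrum against two alternatives: a break, and a fall of the Hölder exponent from $\theta$ to $\theta'$ with no discontinuity. Their tests reject under both. They described separating the two alternatives as a hard problem and left it open. In their application to Treasury yields, the type of each change is judged from a plot.

We solve this problem for changes measured in $L^2$ over frequencies. This norm pools all frequencies, and it governs the likelihood ratio between nearby Gaussian spectra. The smallest break that can be told apart from every $\theta'$-Hölder path has order
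$$\delta_T^{\rm opt}=\max\left\{T^{-1/(2+1/\theta')},\;T^{-2/(4+1/\theta+1/\theta'+1/\beta)}\right\}.\tag{1.1}$$
The rate has an elbow at $1/\theta'=1/\theta+1/\beta$. We construct a test that attains (1.1) under cumulant conditions. It allows a growing number of breaks and adapts to $\theta$ and $\beta$. Neither the unknown dates nor the adaptation costs a logarithmic factor. Both do in related detection problems [cf. Bibinger, Jirak and Vetter (2017) and Spokoiny (1996)].

The rate can be read as follows. A break of size $\delta$ may be spread over $p=\delta^{-1/\beta}$ autocovariances. Smooth drift can undo it within $n=T\delta^{1/\theta}$ observations, and a rough path can imitate it within $b=T\delta^{1/\theta'}\ll n$ observations. Only those $b$ observations reveal the type of the change. A quadratic two-sample statistic based on them needs $b^2\delta^4\gg p$. The $n$ surrounding observations, however, carry information on the direction of the change, even when they cannot estimate it consistently. Using them lowers the requirement to $b\delta^2\gg1$ and $bn\delta^4\gg p$, which is (1.1).

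Tests for jumps in a smooth mean or volatility were studied by Müller and Stadtmüller (1999), Spokoiny (1998), Bibinger et al. (2017) and Wu and Zhou (2024). There the jump is a scalar, so it has no direction to learn. Last and Shumway (2008) and Dette, Wu and Zhou (2019) considered breaks in second-order structure, and Vogt and Dette (2015) considered the onset of gradual change. Closest in aim are Ng et al. (2026), who consistently classify jumps and kinks in autoregressions of bounded order with piecewise polynomial coefficients. We know of no minimax theory for the type of a spectral change.

Several ingredients have precedents. A trade-off of the form $bn\delta^4\gg p$ appears in testing between two i.i.d. models learned from training samples [see Gerber and Polyanskiy (2024)]. Projection on an estimated direction was used by Wang and Samworth (2018), and cross-products that remove a quadratic bias by Chen and Qin (2010). Our selection step is the exponential mechanism of McSherry and Talwar (2007), used to permit reuse of the data as in Dwork et al. (2015). The exact constants combine the kernels of Korostelev (1993) and Donoho (1994) with weights of the type found by Ermakov (1990). The lower bound cannot follow the usual route of comparing a mixture with white noise [see Ingster and Suslina (2003)], because here both hypotheses are far from white noise.

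Section 2 defines the problem. Section 3 presents the test and its behavior under the null hypothesis. Section 4 establishes the optimal rate and the exact constants. Section 5 treats the break date, and Section 6 concludes. The proofs are in the Mathematical Appendix.

## 2 Statistical Environment and the Testing Problem

### 2.1 Processes with Evolutionary Spectra

We observe a mean-zero triangular array $X_t=X_{t,T}$, $t=1,\dots,T$. The constants $K,K_2,K_3,\ldots\ge2$ are fixed throughout.

**Assumption 2.1.** (i) For every $r\ge2$,
$$\sum_{k_1,\dots,k_{r-1}}\sup_t|{\rm cum}(X_t,X_{t+k_1},\dots,X_{t+k_{r-1}})|\le K_r.$$
(ii) $\sup_t\sum_{k\ge1}k\,{\rm Cov}(X_t,X_{t-k})^2\le K$.

Part (i) is a condition of the type used by Brillinger (1975) and by CP.

We identify a spectrum $f(u,\omega)=(2\pi)^{-1}\sum_k\gamma_{|k|}(u)e^{-ik\omega}$ with the sequence $f(u)=(\gamma_0(u)/\sqrt2,\gamma_1(u),\gamma_2(u),\dots)$. Its Euclidean norm satisfies $\|f(u)\|^2=\pi\int_{-\pi}^{\pi}f(u,\omega)^2d\omega$. Let
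$$[f]_\theta=\sup_{u\ne v}\frac{\|f(u)-f(v)\|}{|u-v|^\theta}.$$
For a lag order $P\ge1$, let $\Pi_P$ keep the coordinates $0,\dots,P$, and let
$$Y_t=(X_t^2/\sqrt2,\;X_tX_{t-1},\dots,X_tX_{t-P}).$$

### 2.2 The Testing Problem

Fix $0<\theta'<\theta\le1$, $\beta>1/2$ and $D,L,R>0$.

**Definition 2.1.** The null class $\mathcal P^{\rm S}$ consists of the laws that satisfy Assumption 2.1 and have a spectrum $f$ with $[f]_{\theta'}\le D$, in the sense that
$$\|\mathbb EY_t-\Pi_Pf(t/T)\|\le K(P/T)^{\theta'}\qquad(1\le P<t\le T).\tag{2.1}$$
The alternative class $\mathcal P^{\rm B}(\delta)$ consists of the laws that satisfy Assumption 2.1 and have a spectrum
$$f(u)=\mu(u)+\sum_{i=1}^{m_0}\Delta_i\mathbf 1\{u>\tau_i/T\},$$
where
$$[\mu]_\theta\le L,\qquad \max_i\sum_k(1+k)^{2\beta}\Delta_{i,k}^2\le R^2,\qquad \max_i\|\Delta_i\|\ge\delta,$$
in the sense that, for $1\le P<t\le T$,
$$\|\mathbb EY_t-\Pi_Pf(t/T)\|\le K(P/T)^{\theta}+K\sum_i\|\Delta_i\|\mathbf 1\{|t-\tau_i|\le P\}.\tag{2.2}$$
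The integers $0<\tau_1<\dots<\tau_{m_0}<T$ are unknown. They are at least $T^{1-\theta'/5}$ away from each other and from $0$ and $T$.

Conditions (2.1)–(2.2) express local stationarity. Consider a nonlinear process $X_t=H(t/T,\mathscr F_t)$ driven by i.i.d. shocks, as in CP. The Cauchy–Schwarz inequality bounds $|{\rm Cov}(X_t,X_{t-k})-\gamma_k(t/T)|$ by the product of the $L^2$ norms of $\mathbb E(X_t|\mathscr F_{t-k})$ and $H(t/T,\mathscr F_0)-H((t-k)/T,\mathscr F_0)$. So the conditions hold, for a suitable $K$, if the first norm is square summable in $k$ uniformly in $t$ and the second obeys the modulus assumed for $f$.

The null class allows roughness anywhere, for any length of time and in any direction. Up to a rescaling of $D$, it covers spectra that are $\theta'$-Hölder uniformly in frequency, and so the loss-of-smoothness alternative of CP.

The minimax total error over possibly randomized tests is
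$$\gamma_T(\delta)=\inf_\psi\Big\{\sup_{\mathcal P^{\rm S}}\mathbb P(\psi=1)+\sup_{\mathcal P^{\rm B}(\delta)}\mathbb P(\psi=0)\Big\}.$$

## 3 A Test for a Break Against a Loss of Smoothness

### 3.1 The Test Statistics

The test uses the null parameters $(\theta',D)$, a small constant $\eta>0$ and any sequence $M=M_T\to\infty$ with $M\le\log T$. Let
$$A(z,j)=\operatorname*{ave}_{z+j<t\le z+2j}Y_t-\operatorname*{ave}_{z-2j<t\le z-j}Y_t .$$

A *candidate* is a triple $(s,h,n)$ consisting of a date, a trial size and a window length. The numbers $h$ and $n$ are integer powers of two. With $b=\lfloor T(h/(30D))^{1/\theta'}\rfloor$, we require
$$h\le T^{-\theta'/4},\qquad bh^2\ge M,\qquad T^{3\eta}b\le n\le T^{1-\theta'/5}/8,\qquad 3n\le s\le T-3n.$$
Put $\ell=\lceil T^\eta b\rceil$. Let $P$ be the largest power of two not exceeding $\min(h^{-2},\,bnh^4/M)$.

Let $O$ be the version of $A(s,n)$ that averages only over those $t$ with $\lceil(t-s)/P\rceil\equiv0\pmod 8$. Let $O'$ be the version with residue $4$. Thus $O$ estimates the direction of the change, and $\langle O,O'\rangle$ estimates its squared size. Define
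$$U=\min_{j\in\{\ell,3\ell\}}\langle O,A(s,j)\rangle,\qquad W=\max\Big\{\langle O,O'\rangle,\;h^2,\;\frac{T^{\eta/4}}{\sqrt n}\max_{j\in\{\ell,3\ell\}}\|A(s,j)\|\Big\}.$$
The *score* of the candidate is $U/W$, truncated to $[0,1/2]$.

**Algorithm 1.**

1. Draw one candidate with probability proportional to $\exp(\text{score}\cdot\log^2T)$.
2. For this candidate, let $S_t$ be $\langle O,Y_t\rangle$ minus its average over $4\ell<|t-s|\le5\ell$.
3. Say that $z\in3\mathbb Z\cap[s-4\ell,s+4\ell]$ *passes* if, for every integer $j\in[b,3\ell]$,
$$\operatorname*{ave}_{z+j<t\le z+2j}S_t\ge W/6\quad\text{and}\quad\operatorname*{ave}_{z-2j<t\le z-j}S_t\le-W/6.$$
4. Declare a break, $\psi_T=1$, if some $z$ passes.

### 3.2 Behavior Under the Null Hypothesis

**Theorem 3.1.** *As $T\to\infty$, $\sup_{\mathcal P^{\rm S}}\mathbb P(\psi_T=1)\to0$.*

The signal-to-noise ratio at the finest scale $b$ may diverge arbitrarily slowly, so a union bound over dates is not available. Two features replace it. The draw in Step 1 is asymptotically independent of the data. Step 3 demands a step at all scales at once, and the points where a fixed path looks like a step at all scales above $j$ lie in one interval of length $3j$.

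## 4 Consistency and Minimax Optimality

### 4.1 The Optimal Rate

We begin with the lower bound. It already holds for Gaussian time-varying moving averages with one break at a known date.

**Theorem 4.1.** *If $\delta_T=O(\delta_T^{\rm opt})$, then $\liminf\gamma_T(\delta_T)>0$. If $\delta_T=o(\delta_T^{\rm opt})$, then $\gamma_T(\delta_T)\to1$.*

**Theorem 4.2.** *For every $\theta\in(\theta'+12\eta,1]$, $\beta>1/2$ and $L,R>0$, Algorithm 1 satisfies*
$$\sup_{\mathcal P^{\rm B}(M_T\delta_T^{\rm opt})}\mathbb P(\psi_T=0)\to0.$$
*Consequently, for all $0<\theta'<\theta\le1$ and $\beta>1/2$,*
$$\gamma_T(\delta_T)\to0\quad\text{if and only if}\quad\delta_T/\delta_T^{\rm opt}\to\infty.$$

For example, take Lipschitz regimes ($\theta=1$) and roughness $\theta'=1/2$. The boundary is $T^{-1/4}$ for $\beta\ge1$ and $T^{-2\beta/(7\beta+1)}$ for $1/2<\beta<1$.

The least favorable null spectra have a cusp of exact order $\theta'$. The lower bound therefore comes from true losses of smoothness, and not from the presence of smooth spectra in $\mathcal P^{\rm S}$.

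### 4.2 The Exact Minimax Error

Suppose now that the date in question is known, as it is for a policy announcement. Let $\gamma_T^*(\delta)$ be the minimax total error when both classes are restricted as follows.

- The series is Gaussian, and its covariance matrix has eigenvalues at most one. This normalizes the upper bound on the spectrum.
- Hölder continuity is imposed coordinatewise. That is, $[f]_\vartheta$ is replaced by the larger seminorm $(\sum_k[f_k]_\vartheta^2)^{1/2}$.
- Under the alternative there is one break, at $\tau=\lfloor T/2\rfloor$.

Put
$$\kappa_\vartheta=\frac{\vartheta^2}{2(\vartheta+1)(2\vartheta+1)},\quad m=2+\frac1{2\theta}+\frac1{2\theta'},\quad\chi=\frac{2\beta m}{2\beta m+1},\quad J_m=\int_0^1(1-x^{2\beta})^mdx.$$
With $\delta=\delta_T$, define
$$\mathcal I_T^{(1)}=\kappa_{\theta'}T\delta^2\Big(\frac\delta D\Big)^{1/\theta'},$$
$$\mathcal I_T^{(2)}=\frac{\kappa_\theta\kappa_{\theta'}\chi^m(1-\chi)^{1/(2\beta)}}{J_m}\,T^2\delta^4\Big(\frac\delta L\Big)^{1/\theta}\Big(\frac\delta D\Big)^{1/\theta'}\Big(\frac\delta R\Big)^{1/\beta}.$$

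**Theorem 4.3.** *Let $0<\mathcal I<\infty$, and suppose that one of the following holds:*

*(a) $1/\theta'>1/\theta+1/\beta$ and $\mathcal I_T^{(1)}\to\mathcal I$;*

*(b) $1/\theta'<1/\theta+1/\beta$, $4\theta\theta'\ge1$ and $\mathcal I_T^{(2)}\to\mathcal I$.*

*Then $\gamma_T^*(\delta_T)\to2\Phi(-\sqrt{\mathcal I}/2)$, where $\Phi$ is the standard normal distribution function.*

In case (a) nothing is lost by not knowing the direction of the break. In case (b) the least favorable direction cannot be estimated consistently, and all three smoothness constraints enter the constant.

The condition $4\theta\theta'\ge1$ is used only for the upper bound. It holds automatically in case (b) when $\theta=1$, since then $\theta'>1/3$. For Lipschitz regimes the theorem thus covers every parameter value off the elbow.

## 5 Estimation of the Change-Point

Consider the laws in $\mathcal P^{\rm B}(\delta_T)$ with a single break $\tau\in[T/4,3T/4]$, and let
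$$\nu_T=\delta_T^{-2}+T^{-1}\delta_T^{-4-1/\theta-1/\beta}.$$

**Proposition 5.1.** *Suppose that $T^{\epsilon-2/(4+2/\theta+1/\beta)}\le\delta_T\le T^{-\epsilon}$ for some $\epsilon>0$.*

*(i) For every $C_T\to\infty$ there is an estimator with $\sup\mathbb P(|\widehat\tau-\tau|>C_T\nu_T)\to0$.*

*(ii) For every constant $C_0$, $\liminf_T\inf_{\widehat\tau}\sup\mathbb P(|\widehat\tau-\tau|>C_0\nu_T)>0$.*

CP gave an upper bound for their estimator that depends on its block length. Mosaferi, Safikhani and Bai (2025) obtained the rate $\delta_T^{-2}$ for stationary regimes whose coefficients can be estimated accurately. For means of independent high-dimensional vectors, a slower second regime was found by Korostelev and Lepski (2008), Fischer and Picard (2020) and Wang and Shao (2023). The second term of $\nu_T$ is its counterpart for a drifting spectrum.

The condition $\delta_T\gg\delta_T^{\rm opt}$ is the same as $\nu_T\ll T\delta_T^{1/\theta'}$. Hence a break can be recognized as a break exactly when it can be dated more finely than the time a rough path needs to imitate it. There is also a polynomial range of sizes in which the break fraction is consistently estimable but no test can determine the type of the change.

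## 6 Conclusions

We have found the boundary for discriminating a spectral break from a loss of smoothness, together with an adaptive test that attains it. The rate is established for all $0<\theta'<\theta\le1$ and $\beta>1/2$.

The exact constant is less general. It remains open for an unknown date, at the elbow, and in the second regime when $4\theta\theta'<1$. Algorithm 1 is designed to make both errors vanish. We have not calibrated it at a fixed level or studied it in small samples.

## References

Bai, J., Perron, P., 1998. Estimating and testing linear models with multiple structural changes. *Econometrica* 66.

Bibinger, M., Jirak, M., Vetter, M., 2017. Nonparametric change-point analysis of volatility. *Ann. Statist.* 45.

Brillinger, D., 1975. *Time Series: Data Analysis and Theory*. Holt, Rinehart and Winston.

Casini, A., Perron, P., 2024. Change-point analysis of time series with evolutionary spectra. *J. Econometrics* 242. arXiv:2106.02031.

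Chen, S.X., Qin, Y.-L., 2010. A two-sample test for high-dimensional data with applications to gene-set testing. *Ann. Statist.* 38.

Dahlhaus, R., 1997. Fitting time series models to nonstationary processes. *Ann. Statist.* 25.

Dette, H., Wu, W., Zhou, Z., 2019. Change point analysis of correlation in non-stationary time series. *Statist. Sinica* 29.

Donoho, D., 1994. Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. *Probab. Theory Related Fields* 99.

Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O., Roth, A., 2015. Preserving statistical validity in adaptive data analysis. *Proc. STOC*.

Ermakov, M., 1990. Minimax detection of a signal in a Gaussian white noise. *Theory Probab. Appl.* 35.

Fischer, A., Picard, D., 2020. On change-point estimation under Sobolev sparsity. *Electron. J. Stat.* 14.

Gerber, P., Polyanskiy, Y., 2024. Likelihood-free hypothesis testing. *IEEE Trans. Inform. Theory* 70.

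Giraitis, L., Surgailis, D., 1986. Multivariate Appell polynomials and the central limit theorem. In: *Dependence in Probability and Statistics*. Birkhäuser.

Ingster, Y., Suslina, I., 2003. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer.

Korostelev, A., 1993. An asymptotically minimax regression estimator in the uniform norm up to an exact constant. *Theory Probab. Appl.* 38.

Korostelev, A., Lepski, O., 2008. On a multi-channel change-point problem. *Math. Methods Statist.* 17.

Last, M., Shumway, R., 2008. Detecting abrupt changes in a piecewise locally stationary time series. *J. Multivariate Anal.* 99.

McSherry, F., Talwar, K., 2007. Mechanism design via differential privacy. *Proc. FOCS*.

Móricz, F., 1976. Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* 35.

Mosaferi, S., Safikhani, A., Bai, P., 2025. Optimal change point detection and inference in the spectral density of general time series models. arXiv:2503.23211.

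Müller, H.-G., Stadtmüller, U., 1999. Discontinuous versus smooth regression. *Ann. Statist.* 27.

Ng, W.L., Tang, X., Cheung, M.L., Gao, J., Yau, C.Y., Dette, H., 2026. Inference for multiple change-points in piecewise locally stationary time series. arXiv:2601.07400.

Nualart, D., Peccati, G., 2005. Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* 33.

Priestley, M., 1965. Evolutionary spectra and non-stationary processes. *J. R. Stat. Soc. B* 27.

Spokoiny, V., 1996. Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24.

Spokoiny, V., 1998. Estimation of a function with discontinuities via local polynomial fit with an adaptive window choice. *Ann. Statist.* 26.

Tropp, J., 2012. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

Vogt, M., Dette, H., 2015. Detecting gradual changes in locally stationary processes. *Ann. Statist.* 43.

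Wang, R., Shao, X., 2023. Dating the break in high-dimensional data. *Bernoulli* 29.

Wang, T., Samworth, R., 2018. High dimensional change point estimation via sparse projection. *J. R. Stat. Soc. B* 80.

Wu, W., Zhou, Z., 2024. Multiscale jump testing and estimation under complex temporal dynamics. *Bernoulli* 30.

# S Mathematical Appendix

We argue along arbitrary sequences of laws in the relevant class, which gives uniformity. The constants $c,C>0$ depend only on fixed parameters. We write $|\cdot|_r$ for the $L^r$ norm, $\|\cdot\|_1$ for the $\ell^1$ norm and $\|\cdot\|_F$ for the Frobenius norm. For matrices $\|\cdot\|$ is the operator norm. Let $\widetilde Y_t=Y_t-\mathbb EY_t$, and let TV denote total variation distance.

## S.1 Preliminary Lemmas

We use Wick products ${:}X_{t_1}\cdots X_{t_d}{:}$; in particular ${:}X_tX_s{:}=X_tX_s-\mathbb EX_tX_s$. The diagram formula [see Giraitis and Surgailis (1986)] expands a product of Wick products as a sum over the subsets of its variables. Each term is the Wick product of the subset, times a sum over partitions of the remaining variables of the product of the cumulants of the blocks. Only partitions with no block inside a single factor occur. The expectation is the term of the empty subset.

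**Lemma S.1.** *Let Assumption 2.1 hold and let $r$ be even.*

*(i) For $d\le4$ and any array $a$, $|\sum a(t_1,\dots,t_d)\,{:}X_{t_1}\cdots X_{t_d}{:}|_r\le C\|a\|$. In particular $|\sum a_{t,k}\widetilde Y_{t,k}|_r\le C\|a\|$.*

*(ii) Let $I,I'$ be sets of dates at distance at least $2P$, and put*
$$F=\sum_{t\in I}{\rm dist}(t,I')^{-1}+\sum_{s\in I'}{\rm dist}(s,I)^{-1}.$$
*If $|a_{t,s,k}|\le1$, then*
$$\sum_{k\le P}\sum_{t\in I,\,s\in I'}a_{t,s,k}\widetilde Y_{t,k}\widetilde Y_{s,k}=V_4+V',$$
*where $V_4$ is the Wick part of degree four and*
$$|V_4|_r\le C\sqrt{P|I||I'|},\qquad|V'|_r\le CP(1+F)+C\min(|I|,|I'|).$$
*The last term is absent for Gaussian series.*

*Proof.* (i) Expand the $r$th moment by the diagram formula. Fix a partition and the lags within each of its blocks. Each block then has one free date, which occurs in at least two of the $r$ copies of $a$.

Sum over the free dates one at a time, using $\sum_x\prod_j|a_j(x)|\le\prod_j\|a_j\|$, which is valid for two or more factors. The sum of the products of coefficients is at most $\|a\|^r$. Assumption 2.1(i) then bounds the sum over the lags.

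(ii) The bound on $V_4$ follows from (i). The other terms in the expansion of ${:}X_tX_{t-k}{:}\;{:}X_sX_{s-k}{:}$ are of four types:

- a covariance between the two pairs, times the Wick product of the other two variables;
- a product of two such covariances;
- a third cumulant times the remaining variable;
- the fourth cumulant.

For $0\le i,j\le P$, Assumption 2.1(ii) applied at the later date gives $\sum_{t\in I,s\in I'}{\rm Cov}(X_{t-i},X_{s-j})^2\le CF$. For each $k$, the first type therefore contributes at most $C\sqrt F$ by (i), and the second at most $CF$.

In the last two types the lags of the cumulant determine $k$ and $t-s$. Each value of $t-s$ occurs at most $\min(|I|,|I'|)$ times, so Assumption 2.1(i) completes the proof. $\square$

**Lemma S.2.** *If $\|\Sigma_i-I\|\to0$ for $i=0,1$ and $\|\Sigma_1-\Sigma_0\|_F=O(1)$, then*
$$1-{\rm TV}\big(\mathscr N(0,\Sigma_0),\mathscr N(0,\Sigma_1)\big)=2\Phi\big(-\|\Sigma_1-\Sigma_0\|_F/\sqrt8\big)+o(1).$$

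*Proof.* Let $x_j$ be the eigenvalues of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$. Then $\max|x_j|\to0$ and $\sum x_j^2=\|\Sigma_1-\Sigma_0\|_F^2+o(1)$. Under $\Sigma_0$ the likelihood ratio $\mathscr L$ satisfies
$$\log\mathscr L=\sum_j\{x_j(e_j^2-1)/2-x_j^2/4\}+o_{\mathbb P}(1),$$
with $e_j$ i.i.d. standard normal. Apply Lindeberg's theorem and the identity $1-{\rm TV}=\mathbb E_0\min(1,\mathscr L)$. $\square$

The lower bounds use the Gaussian moving averages
$$X_t=e_t+\sum_{k=1}^{q}\Delta_kg_k^i(t)\,e_{t-k},\qquad i=0,1,\tag{S.1}$$
with profiles $|g_k^i|\le1/2$. Write
$$p=\delta^{-1/\beta},\qquad n_\delta=T\delta^{1/\theta},\qquad b_\delta=T\delta^{1/\theta'},\qquad\zeta=n_\delta\delta^2/p.$$

**Lemma S.3.** *Let $\delta\le T^{-c}$ and $q\le\min(Cp,T/4)$. Let $\Delta_k=d_kZ_k$, with $d_k^2\le C\delta^2/p$ and $Z_k$ i.i.d. standard normal, independent of $(e_t)$. Suppose the profiles vanish outside an interval of length $Cn_\delta$ in $(T/4,3T/4)$, and that $g^0=g^1=g$ outside an interval $\mathcal J$ of length $N$. Assume*
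$$\zeta\to0,\qquad N=o(n_\delta),\qquad N\zeta\delta^2=O(1).$$
*Let $\mathbb Q_i$ be the law of (S.1) with $Z$ integrated out, and put*
$$G_k=\sum_t\big(g_k^1(t)-g_k^0(t)\big)^2,\qquad\mathcal I_T=\sum_kd_k^4G_k\sum_{t\notin\mathcal J}g_k(t)^2.$$
*Then $1-{\rm TV}(\mathbb Q_0,\mathbb Q_1)\ge2\Phi(-\sqrt{\mathcal I_T}/2)-o(1)$.*

*Proof.* Since $\beta>1/2$, we have $p\delta^2\le T^{-c}$. Hence $n_\delta\delta^4=\zeta p\delta^2\le\zeta T^{-c}$.

*Step 1: a conjugate model.* Write (S.1) as $X=(I+\Theta^i)e$. Delete the entries of $\Theta^i$ that link $\mathcal J$ with its complement, leaving $\Theta^i_{\rm in}\oplus\Theta_{\rm out}$. At most $2q$ rows change, so the deleted part has squared Frobenius norm at most $2q\|\Delta\|^2=o_{\mathbb P}(1)$.

Each of these matrices has the form $\sum_kZ_kA_k$ with $\|A_k\|\le d_k$. Tropp (2012) gives
$$\mathbb P\Big(\Big\|\sum_kZ_kA_k\Big\|\ge x\Big)\le2T\exp\Big(-\frac{x^2}{2\sum_k\|A_k\|^2}\Big).$$
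So the convex set $\Omega$ of those $\Delta$ for which all of them have norm at most $\delta\log T$ has probability tending to one. On $\Omega$, a product of two of them or their transposes has squared Frobenius norm at most $Cn_\delta\delta^4\log^4T\to0$.

The covariance of $X$ given $\Delta$ is therefore within $o_{\mathbb P}(1)$, in Frobenius norm, of
$$\big(I+B^i(\Delta)\big)\oplus(I-\Theta_{\rm out})^{-1}(I-\Theta_{\rm out})^{-\top},\qquad B^i(\Delta)=\Theta^i_{\rm in}+\Theta_{\rm in}^{i\top}.$$
By Lemma S.2 we may use this covariance instead, taking the inner block to be $I$ when $\Delta\notin\Omega$.

The inner and outer data are now independent given $\Delta$. The outer data follow, for both $i$, the autoregression
$$X_t=\sum_kZ_k\varphi_k(t)X_{t-k}+e_t,\qquad\varphi_k(t)=d_kg_k(t)\mathbf 1\{t,\,t-k\notin\mathcal J\}.$$

*Step 2: the posterior.* Given the outer data, $Z$ is exactly normal with covariance $(I+H)^{-1}$ and mean $\bar Z=(I+H)^{-1}(HZ+v)$, where
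$$H_{kl}=\sum_t\varphi_k(t)\varphi_l(t)X_{t-k}X_{t-l},\qquad v_k=\sum_t\varphi_k(t)X_{t-k}e_t.$$
Condition on $\Delta\in\Omega$. The outer covariance matrix is bounded and $\sum_t\varphi_k(t)^2\le C\zeta$, so $\|\mathbb EH\|\le C\zeta$. Each $H_{kl}$ has variance at most $Cn_\delta\delta^4/p^2$, so $\mathbb E\|H-\mathbb EH\|_F^2=o(\zeta)$. Thus $\|H\|=o_{\mathbb P}(\sqrt\zeta)$.

Let $v_k^0=\sum_t\varphi_k(t)e_{t-k}e_t$. The summands of $v_k-v_k^0$ are martingale differences, and ${\rm Var}(X_t-e_t)\to0$ uniformly. Hence $\mathbb E\|v-v^0\|^2=o(p\zeta)$. Since $\mathbb E\|v^0\|^2\le Cp\zeta$, we get
$$\|\bar Z-v^0\|=o_{\mathbb P}(\sqrt{p\zeta}).$$

The $v_k^0$ are uncorrelated. Each of their fourth cumulants is a bounded sum of traces of products of four matrices of rank $O(n_\delta)$ and norm $O(\delta/\sqrt p)$. It is therefore $O(\zeta^2/n_\delta)$. It follows that
$${\rm Var}\Big(\sum_kG_kd_k^2(v_k^0)^2\Big)\le C(N\zeta\delta^2)^2(p^{-1}+n_\delta^{-1})\to0.$$
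So the posterior law of $\Delta$ is $\mathscr N(\bar\Delta,V)$, with
$$\|V\|\le C\delta^2/p,\qquad N\|\bar\Delta\|^2=O_{\mathbb P}(1),\qquad\sum_kG_k\bar\Delta_k^2\le\mathcal I_T+o_{\mathbb P}(1).\tag{S.2}$$

The posterior probability of $\Omega$ tends to one in probability. When it exceeds $1/2$, the set $\Omega$ meets its reflection about $\bar\Delta$. Then $\bar\Delta\in\Omega$ by convexity.

*Step 3: only the posterior mean matters.* Fix $i$ and the outer data. For $\Delta\in\Omega$ let $\mathscr L_\Delta$ be the density of $\mathscr N(0,I+B^i(\Delta))$ with respect to $\mathscr N(0,I)$. For $\Delta,\Delta'\in\Omega$,
$$\mathbb E_0\mathscr L_\Delta\mathscr L_{\Delta'}=\det\big(I-B^i(\Delta)B^i(\Delta')\big)^{-1/2}=\exp\{(\Delta,\Delta')+O(N\delta^4\log^4T)\}.$$
Here $(\Delta,\Delta')=\frac12{\rm tr}\,B^i(\Delta)B^i(\Delta')$ is a diagonal bilinear form with coefficients in $[0,N]$. The remainder tends to zero.

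Let $\Delta,\Delta'$ be independent posterior draws. Then $(\Delta,\Delta')-(\bar\Delta,\bar\Delta)$ and $(\Delta,\bar\Delta)-(\bar\Delta,\bar\Delta)$ are centered Gaussian polynomials of degree at most two. By (S.2) their variances are
$$O_{\mathbb P}(N\delta^2/p)+O(N^2\delta^4/p)=O_{\mathbb P}(N/n_\delta).$$
So their exponentials tend to one in $L^2$. Expanding the square gives
$$\mathbb E_0\Big(\int_\Omega\mathscr L_\Delta\,d\mathscr N(\bar\Delta,V)-\mathscr L_{\bar\Delta}\Big)^2=o_{\mathbb P}(1).$$

The conditional law of the inner data is thus within $o_{\mathbb P}(1)$ of $\mathscr N(0,I+B^i(\bar\Delta))$ in total variation. Finally,
$$\tfrac12\|B^1(\bar\Delta)-B^0(\bar\Delta)\|_F^2\le\sum_kG_k\bar\Delta_k^2.$$
Apply (S.2) and Lemma S.2, and average over the outer data, whose law does not depend on $i$. $\square$

## S.2 Proofs of the Results of Section 3

Every candidate satisfies
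$$bh^2\ge M,\qquad P\le h^{-2},\qquad P\le bnh^4/M,\qquad n\ge T^{3\eta}b.\tag{S.3}$$
Hence $P\le b/M$ and $n^{-1/2}\le hT^{-3\eta/2}$. Multiplying the two bounds on $P$ gives $P/n=o(h)$. Also $(P/T)^{\theta'}=o(h)$, by the definition of $b$.

If $\theta>\theta'+12\eta$, then $h\le T^{-\theta'/4}$ gives
$$Th^{1/\theta}/b\ge cT^{(\theta-\theta')/4}\gg T^{3\eta},\qquad\text{and so}\qquad(\ell/T)^\theta=o(h).\tag{S.4}$$
Under the alternative, at most one break affects the data used by a candidate.

Let $\bar O=\mathbb EO$ and $\bar O'=\mathbb EO'$. Let $u$ and $w$ be $U$ and $W$ computed with $O$, $O'$ and $A(s,j)$ replaced by their means. Call $u/w$, truncated to $[0,1/2]$, the *population score*. On the central zone $|t-s|\le10\ell$, put $\xi_t=\langle O,\widetilde Y_t\rangle/w$.

**Lemma S.4.** *The following hold under $\mathcal P^{\rm S}$, and under $\mathcal P^{\rm B}(\delta)$ with (S.4), uniformly over candidates.*

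*(i) $\|\bar O\|^2\le(1+o(1))w$.*

*(ii) For every interval $J$ in the central zone, $\mathbb E\max_{I\subset J}|\sum_{t\in I}\xi_t|^4\le C(b|J|/M)^2$, where $I$ ranges over intervals.*

*(iii) For any $T$ fixed vectors $x_t$, with probability tending to one, $|\langle O-\bar O,x_t\rangle|\le hT^{-5\eta/4}\|x_t\|$ for all $t$.*

*(iv) $W/w\to1$ in probability. Up to $o(1)$ in total variation, Step 1 draws a candidate independently of the data, using the population scores.*

*Proof.* The dates used by $O$ and $O'$ differ by a shift of $4P$. By (2.1)–(2.2), the continuous part of the spectrum contributes $o(h)$ to $\|\bar O-\bar O'\|$, and a break contributes $O(P/n)=o(h)$. Since $\langle\bar O,\bar O'\rangle\le w$ and $h^2\le w$, part (i) follows. The same bound holds for $\bar O'$.

By (S.3), $w+P/n\le2bw^2/M$. For an interval $I$ in the central zone, Lemma S.1 with $F=O(1)$ gives
$$\Big|\sum_{t\in I}\langle O,\widetilde Y_t\rangle\Big|_r\le C\sqrt{(w+P/n)|I|}\le Cw\sqrt{b|I|/M}.\tag{S.5}$$
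If the fourth moments of all interval sums are at most $C_1|I|^2$, then the fourth moment of their maximum over $J$ is at most $CC_1|J|^2$ [see Móricz (1976)]. This proves (ii).

Lemma S.1(i) gives $|\langle O-\bar O,x\rangle|_r\le C\|x\|/\sqrt n$. Markov's inequality with $r$ large proves (iii).

For (iv), Lemma S.1 with $F=O(n/P)$ yields
$$|\langle O,O'\rangle-\langle\bar O,\bar O'\rangle|_r\le C\sqrt{(w+P/n)/n}\le Cw\sqrt{b/n}.$$
Let $A=A(s,j)$ with $j\in\{\ell,3\ell\}$. Three further bounds hold.

- By (S.5), $|\langle O,A-\mathbb EA\rangle|_r\le Cw\sqrt{b/\ell}$.
- By the definition of $w$, $|\langle O-\bar O,\mathbb EA\rangle|_r\le C\|\mathbb EA\|/\sqrt n\le CT^{-\eta/4}w$.
- The $L^r$ norm of $T^{\eta/4}n^{-1/2}\|A-\mathbb EA\|$ is at most $CT^{\eta/4}\sqrt{P/(n\ell)}\le CT^{-\eta/4}w$.

Together these give $|U-u|_r+|W-w|_r\le CT^{-\eta/4}w$ for every even $r$.

There are $O(T\log^2T)$ candidates. So, with probability tending to one, all scores are within $CT^{-\eta/5}$ of the population scores. On this event the ratio of the two selection probabilities tends to one uniformly. $\square$

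### Proof of Theorem 3.1

By Lemma S.4(iv) it suffices to consider an arbitrary nonrandom candidate.

Let $x_t=\mathbb EY_t-\Pi_Pf(s/T)$. On the central zone $\|x_t\|\le C(\ell/T)^{\theta'}\le CT^\eta h$. Lemma S.4(iii) then gives $\max_t|\langle O-\bar O,x_t\rangle|=o_{\mathbb P}(w)$. By Lemma S.4(ii), the average of $\xi_t$ over the centering set of Step 2 is $o_{\mathbb P}(1)$. Hence, uniformly in $t$,
$$S_t/w=g_t+\xi_t+o_{\mathbb P}(1),$$
where the nonrandom sequence $g_t$ equals $\langle\bar O,x_t\rangle/w$ minus a constant. Outside an event of vanishing probability, a passing point therefore has all right averages of $g_t+\xi_t$ at least $1/7$, and all left averages at most $-1/7$.

For $j\ge b$, let $\mathcal A_j$ be the set of grid points $z$ of Step 3 such that, for every integer $i\in[j,3\ell]$,
$$\operatorname*{ave}_{(z+i,z+2i]}g_t\ge1/14\quad\text{and}\quad\operatorname*{ave}_{(z-2i,z-i]}g_t\le-1/14.$$
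These sets are nonrandom and increasing, and they equal the whole grid for $j>3\ell$. They have two further properties.

First, $\mathcal A_b$ is empty. By (2.1) and Lemma S.4(i), the two averages with $i=b$ differ by at most
$$\|\bar O\|\{D(3b/T)^{\theta'}+o(h)\}/w\le1/10+o(1)<1/7.$$

Second, $\mathcal A_j$ has diameter less than $3j$. If $z<z'$ are grid points, then $z'=z+3i$ with $i\le3\ell$, and $(z+i,z+2i]=(z'-2i,z'-i]$. The average over this interval cannot have both signs. So $i<j$ whenever both points lie in $\mathcal A_j$.

Any passing point lies in $\mathcal A_{2j}\setminus\mathcal A_j$ for some $j=2^kb$, $k\ge0$. One of the defining inequalities then fails for some $i\in[j,2j)$. This forces $|\sum_{t\in I}\xi_t|\ge j/14$ for an interval $I$ whose points are within $4j$ of $\mathcal A_{2j}$. All such $I$ lie in a nonrandom interval of length $14j$. By Lemma S.4(ii),
$$\mathbb P(\psi_T=1)\le o(1)+C\sum_{j=b,2b,4b,\dots}\frac{(bj/M)^2}{j^4}\le o(1)+\frac C{M^2}.\qquad\square$$

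## S.3 Proofs of the Results of Section 4

### Proof of Theorem 4.1

We prove that
$$\liminf\gamma_T^*(\delta_T)\ge2\Phi(-\sqrt{\mathcal I}/2)\tag{S.6}$$
in two situations:

- (a) $\mathcal I_T^{(1)}\to\mathcal I$;
- (b) $1/\theta'<1/\theta+1/\beta$ and $\mathcal I_T^{(2)}\to\mathcal I$.

This implies the theorem. Indeed $\gamma_T\ge\gamma_T^*$, and $\gamma_T$ is nonincreasing in $\delta$. For $\delta_T=C_0\delta_T^{\rm opt}$ one of the two situations holds, and its $\mathcal I$ tends to zero with $C_0$.

The quantities $\mathcal I_T^{(1)}$ and $\mathcal I_T^{(2)}$ are monomials in $\delta,L,D,R$. It is therefore enough to meet each of these four constraints up to a factor arbitrarily close to one, with prior probability tending to one.

Let ${\rm sgn}(0)=-1$, and define the ramp
$$\Gamma_{\vartheta,v}(j)=\tfrac12{\rm sgn}(j)\min(1,|2j/v|^\vartheta).$$
By concavity, $|\Gamma_{\vartheta,v}(j)-\Gamma_{\vartheta,v}(j')|\le\min\{1,(|j-j'|/v)^\vartheta\}$. A Riemann sum gives, as $v\to\infty$,
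$$\sum_j\{\tfrac12{\rm sgn}(j)-\Gamma_{\vartheta,v}(j)\}^2\sim\kappa_\vartheta v.\tag{S.7}$$
Below, $j=t-\tau$.

*Situation (a).* In (S.1) take $q=1$, $\Delta_1=\delta$, $g^1=\frac12{\rm sgn}(j)$ and $g^0=\Gamma_{\theta',v}(j)$, with $v=T(\delta/D)^{1/\theta'}$. The two covariance matrices are tridiagonal, and $\frac12\|\Sigma_1-\Sigma_0\|_F^2\sim\kappa_{\theta'}v\delta^2=\mathcal I_T^{(1)}$. Lemma S.2 applies.

*Situation (b).* Here $n_\delta b_\delta\delta^4\asymp p$ and $b_\delta=o(n_\delta)$. It follows that
$$\zeta^2\asymp\delta^{1/\theta+1/\beta-1/\theta'}\to0,\qquad b_\delta\delta^2\asymp1/\zeta\to\infty.$$
Put $a=1/(2\theta)$ and $a'=1/(2\theta')$, so that $m=2+a+a'$. Define $q_0$ by $R^2q_0^{-2\beta}=(1-\chi)\delta^2$. For $0\le k<q_0$, let
$$\lambda_k=\frac{1-(k/q_0)^{2\beta}}{\chi\delta^2},\qquad n_k=T(\lambda_kL^2)^{-a},\qquad b_k=T(\lambda_kD^2)^{-a'}.\tag{S.8}$$
Let $\Lambda=\sum_k\lambda_k^m$ and $d_k^2=\lambda_k^{m-1}/\Lambda$. Integration by parts gives $J_m=\chi J_{m-1}$. Riemann sums then show
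$$\sum_k\lambda_kd_k^2=1,\qquad\sum_kd_k^2\sim\delta^2,\qquad\sum_k(1+k)^{2\beta}d_k^2\sim R^2,\tag{S.9}$$
$$\kappa_\theta\kappa_{\theta'}\sum_kn_kb_kd_k^4=\frac{\kappa_\theta\kappa_{\theta'}T^2}{L^{2a}D^{2a'}\Lambda}\sim\mathcal I_T^{(2)}.\tag{S.10}$$

Fix a small $\epsilon>0$ and keep the lags $1\le k\le q=\lfloor(1-\epsilon)q_0\rfloor$. For these, $n_k\asymp n_\delta$ and $b_k\asymp b_\delta$. Let $N=\max_kb_k$ and $\bar j={\rm sgn}(j)(|j|-N/2)_+$. Take $\Delta_k=d_kZ_k$ and
$$g_k^1=\tfrac12{\rm sgn}(j)-\Gamma_{\theta,n_k}(\bar j),\qquad g_k^0=\Gamma_{\theta',b_k}(j)-\Gamma_{\theta,n_k}(\bar j).$$

In rescaled time, the continuous part of $\Delta_kg_k^1$ has $\theta$-seminorm at most $L\sqrt{\lambda_k}|\Delta_k|$. The function $\Delta_kg_k^0$ has $\theta'$-seminorm at most $(1+o(1))D\sqrt{\lambda_k}|\Delta_k|$. By (S.9) and the law of large numbers, the coefficient paths $\Delta_kg_k^i$ meet the four constraints up to factors that tend to one with $\epsilon$.

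Lemma S.3 applies with $\mathcal J=\{|j|\le N/2\}$. By (S.7) and (S.10), its $\mathcal I_T$ is at most $(1+o(1))\mathcal I_T^{(2)}$.

*Membership in the classes.* It remains to pass from coefficients to spectra, in both situations. Write $\alpha_k(t)=\Delta_kg_k^i(t)$ and $\alpha_0=1$. Note that $\|\Delta\|_1\le\sqrt q\|\Delta\|=o_{\mathbb P}(1)$. For $k\ge0$,
$$\gamma_k(t/T)=\alpha_k(t)+\sum_{l\ge1}\alpha_{k+l}(t)\alpha_l(t),$$
$${\rm Cov}(X_t,X_{t-k})=\alpha_k(t)+\sum_{l\ge1}\alpha_{k+l}(t)\alpha_l(t-k).$$

At the break every $\alpha_l$, $l\ge1$, merely changes sign. So the quadratic term of $\gamma_k$ is continuous, and the jump of the spectrum is exactly $\Delta$. By Young's convolution inequality, the coordinatewise seminorm of the quadratic term is $O_{\mathbb P}(\|\Delta\|_1)$.

The same inequality gives (2.1)–(2.2) with a constant that is $o_{\mathbb P}(1)$. The sums in Assumption 2.1 are at most $(1+\|\Delta\|_1)^2$ and $Cq\|\Delta\|^2$, and the higher cumulants vanish. Multiplying $X$ by a nonrandom factor tending to one brings the eigenvalues below one with probability tending to one. This proves (S.6). $\square$

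### Proof of Theorem 4.2

*Some candidate has population score $1/2$.* Take a break $(\tau,\Delta)$ with $\|\Delta\|\ge M\delta_T^{\rm opt}$. Let $s=\tau$. Let $h$ be the power of two in $(M\delta_T^{\rm opt}/8,\,M\delta_T^{\rm opt}/4]$, and let $n$ be the largest power of two not exceeding $T(h/(30L))^{1/\theta}$.

Since $\delta_T^{\rm opt}\le T^{-\theta'/(3\theta'+1)}$, we have $h\le T^{-\theta'/4}$ for large $T$. By (1.1),
$$bh^2\ge cM^3,\qquad bnh^4\ge cM^4h^{-1/\beta}.$$
Together with (S.4), this shows that $(s,h,n)$ is a candidate and that $P\gg h^{-1/\beta}$. So $\|\Pi_P\Delta\|\ge4h-RP^{-\beta}\ge3h$.

Both $\bar O$ and $\bar O'$ are within $L(3n/T)^\theta+o(h)\le h/10+o(h)$ of $\Pi_P\Delta$. Both central contrasts have mean $\Pi_P\Delta+o(h)$. Thus $w=\langle\bar O,\bar O'\rangle$ and $u/w>1/2$.

*The selected candidate sits at a break.* By Lemma S.4(iv) we may select with the population scores. The probability of selecting a score below $2/5$ is at most $CT\log^2T\exp(-\log^2T/10)$, which tends to zero. So fix any nonrandom candidate with $u\ge2w/5$.

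Let $(\tau,\Delta)$ now denote the break, if any, that affects its data. The blocks of $A(s,\ell)$ and $A(s,3\ell)$ are $\ell\gg P$ apart. Hence one of these two contrasts uses no date with $|t-\tau|\le P$.

By (2.2) and (S.4), the mean of that contrast is $\Pi_P\Delta+o(h)$ if $\tau$ lies between its blocks, and $o(h)$ otherwise. The second case would give $u\le o(w)$ by Lemma S.4(i). So there is a break with
$$|\tau-s|\le3\ell,\qquad\langle\bar O,\Pi_P\Delta\rangle\ge(2/5-o(1))w.$$
The third term in the definition of $w$ gives $\|\Pi_P\Delta\|/\sqrt n=o(w)$. By Lemma S.1(i), $\langle O,\Pi_P\Delta\rangle\ge(2/5-o_{\mathbb P}(1))w$.

*A point passes.* For central dates with $|t-\tau|>P$, the mean $\mathbb EY_t$ equals a constant plus $\Pi_P\Delta\,\mathbf 1\{t>\tau\}$, up to $o(h)$. Lemma S.4 gives, uniformly over these dates,
$$S_t/w=\tfrac12{\rm sgn}(t-\tau)\langle O,\Pi_P\Delta\rangle/w+\xi_t+o_{\mathbb P}(1).$$
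Let $z$ be the grid point nearest to $\tau$. Its windows avoid $|t-\tau|\le P$, because $P\le b/M$. By Lemma S.4(ii), summed over dyadic scales, the averages of $\xi_t$ over all these windows are uniformly $o_{\mathbb P}(1)$. Since $1/5>1/6$, the point $z$ passes with probability tending to one.

For the last assertion, take $\eta<(\theta-\theta')/12$ and $M_T=\min(\delta_T/\delta_T^{\rm opt},\log T)$, and use Theorem 3.1. Necessity is Theorem 4.1, applied along subsequences. $\square$

### Proof of Theorem 4.3

The lower bound is (S.6). For the upper bound we use the kernel contrasts
$$\mathsf A_k(\vartheta,v)=\sum_{j\ge1}\mathsf K(j)(Y_{\tau+j,k}-Y_{\tau-j,k}),\qquad\mathsf K(j)\propto\big(1-(2j/v)^\vartheta\big)_+,\qquad\sum_j\mathsf K(j)=1.$$
With $\rho_\vartheta=1/(2\vartheta+1)$, Riemann sums give
$$\sum_j\mathsf K(j)(2j/v)^\vartheta\to\rho_\vartheta,\qquad2\sum_j\mathsf K(j)^2\sim\frac{(1-\rho_\vartheta)^2}{\kappa_\vartheta v}.\tag{S.11}$$
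Write $\rho=\rho_\theta$ and $\rho'=\rho_{\theta'}$.

For standard Gaussian white noise, the $Y_{t,k}$ are uncorrelated with unit variance. For a Gaussian series with covariance $\Sigma$, a Wick polynomial of degree $d$ is a multiple Wiener integral whose kernel is its coefficient array multiplied by $(\Sigma^{1/2})^{\otimes d}$. Since $\|\Sigma\|\le1$, its variance is at most its variance under white noise.

*Case (a).* Here $b_\delta\asymp\delta^{-2}$ and $\zeta\to\infty$. Choose $n_1=o(n_\delta)$ and $P$ with $p\ll P\ll\min(b_\delta,n_1\delta^2)$. Let $O=A(\tau,n_1)$, and let $y_k=\mathsf A_k(\theta',T(\delta/D)^{1/\theta'})$ for $k\le P$. Declare a break if
$$\|O\|\ge\delta/2\quad\text{and}\quad\langle O,y\rangle/\|O\|>(1+\rho')\delta/2.$$

Lemma S.1 gives $\|O-\mathbb EO\|=o_{\mathbb P}(\delta)$ and $\langle O-\mathbb EO,y-\mathbb Ey\rangle=o_{\mathbb P}(\delta^2)$. If $\|\mathbb EO\|<\delta/3$, the test accepts with probability tending to one. Otherwise
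$$\frac{\langle O,y\rangle}{\|O\|}=\frac{\langle O,\mathbb Ey\rangle}{\|O\|}+\frac{\langle\mathbb EO,y-\mathbb Ey\rangle}{\|\mathbb EO\|}+o_{\mathbb P}(\delta).$$

Under the null hypothesis the first term is at most $\|\mathbb Ey\|\le(\rho'+o(1))\delta$. Under the alternative, $\mathbb EO$ and $\mathbb Ey$ both equal $\Delta+o(\|\Delta\|)$, so the first term is $(1+o_{\mathbb P}(1))\|\Delta\|$.

The second term is a centered Gaussian quadratic form. Its variance is at most $(1+o(1))(1-\rho')^2\delta^2/\mathcal I$, and its eigenvalues are $O(\sqrt P/b_\delta)=o(\delta)$. After division by $\delta$, its limit points are therefore normal, possibly degenerate. Each error probability is at most $\Phi(-\sqrt{\mathcal I}/2)+o(1)$.

*Case (b).* Use (S.8) for $0\le k\le P=\lfloor(1-\epsilon)q_0\rfloor$, where $\lambda_k\asymp\delta^{-2}$. Let
$$y_k=\mathsf A_k(\theta',b_k),\qquad x_k=\mathsf A_k(\theta,n_k)/(1-\rho).$$
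In $x_k$ we omit the terms with $j\le\sqrt{n_\delta b_\delta}$ and renormalize, which does not affect (S.11). Let $x_k'$ and $x_k''$ be eight times the parts of $x_k$ with $\lceil j/P\rceil\equiv0$ and $4\pmod8$, respectively. Declare a break if
$$Q=\sum_{k\le P}\lambda_k\Big(x_ky_k-\frac{\rho'}2x_k'x_k''\Big)>\frac12.$$

*Step 1: expansion.* Bars denote means, and we put $\Delta=0$ under the null hypothesis. The outer kernels satisfy $\sum_j\max_k|\mathsf K_k(j+P)-\mathsf K_k(j)|\le CP/n_\delta$. Comparing the eight residue classes by shifts of length $P$ gives
$$\|\bar x'-\bar x\|+\|\bar x''-\bar x\|\le C(P/T)^{\theta'}+C\frac P{n_\delta}\big\{(n_\delta/T)^{\theta'}+\|\Delta\|\big\}=o(\delta+\|\Delta\|).$$

Lemma S.1 controls the random terms of $Q$ as follows.

- The terms linear in $\widetilde Y$ are $O_{\mathbb P}\big(\delta^{-2}b_\delta^{-1/2}(\delta+\|\Delta\|+\|\bar x\|)\big)$, and $b_\delta\delta^2\to\infty$.
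- The product of the centered parts of $x'$ and $x''$ contributes $O_{\mathbb P}(\delta^{-2}\sqrt P/n_\delta)=O_{\mathbb P}(\sqrt{b_\delta/n_\delta})$.
- The product of the centered parts of $x$ and $y$ has $F=O(\log T)$. It contributes its degree-four part $Q_4$, plus $O_{\mathbb P}(\delta^2\log T)$.

Hence
$$Q=\sum_k\lambda_k\Big(\bar x_k\bar y_k-\frac{\rho'}2\bar x_k^2\Big)+Q_4+o_{\mathbb P}\Big(1+\frac{\|\bar x\|^2+\|\Delta\|^2}{\delta^2}\Big).\tag{S.12}$$

*Step 2: the law of $Q_4$.* By (S.10)–(S.11),
$${\rm Var}\,Q_4\le(1+o(1))\sum_k\frac{\lambda_k^2(1-\rho')^2}{\kappa_\theta\kappa_{\theta'}n_kb_k}\le(1+o(1))\frac{(1-\rho')^2}{\mathcal I}.$$
The coefficient array of $Q_4$ is supported on the tuples $(t,t-k,s,s-k)$. Its entries are $O((pn_\delta b_\delta)^{-1/2})$.

Split the four indices into two nonempty groups and view the array as a matrix. Multiply the largest number of nonzero entries in a row by the largest number in a column. Depending on the split, the product has order at most $pb_\delta$, $pn_\delta$, $n_\delta b_\delta$ or $p^2$. By Schur's test, every such matrix has operator norm $o(1)$.

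This property survives symmetrization and multiplication by $(\Sigma^{1/2})^{\otimes4}$. So the contractions of orders one, two and three of the kernel tend to zero. By the criterion of Nualart and Peccati (2005), a sequence in a fixed Wiener chaos with convergent variance and vanishing contractions is asymptotically normal. Every limit point of $Q_4$ is thus a centered normal law with variance at most $(1-\rho')^2/\mathcal I$.

*Step 3: the null hypothesis.* Up to an error vector of norm $o(\delta)$,
$$|\bar y_k|\le\rho'[f_k]_{\theta'}(b_k/T)^{\theta'}=\frac{\rho'[f_k]_{\theta'}}{D\sqrt{\lambda_k}}.$$
So $\sum_k\lambda_k\bar y_k^2\le\rho'^2+o(1)$. Absorb the term $o_{\mathbb P}(\|\bar x\|^2/\delta^2)$ of (S.12) into the negative quadratic term and maximize over $\bar x$. This gives
$$Q\le\rho'/2+Q_4+o_{\mathbb P}(1).$$

*Step 4: the alternative.* Up to errors of norm $o(\|\Delta\|)$, we have $\bar y_k=\Delta_k$ and $(1-\rho)\bar x_k=\Delta_k-\rho z_k$, where $|z_k|\le[\mu_k]_\theta/(L\sqrt{\lambda_k})$. Thus $\sum_k\lambda_kz_k^2\le1$.Now $a=\rho/(1-\rho)$ and $a'=\rho'/(1-\rho')$, so $\bar x_k=\Delta_k+a(\Delta_k-z_k)$. For real numbers with $x=y+a(y-z)$,
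$$xy-\frac{\rho'}2x^2=\Big(1-\frac{\rho'}2\Big)y^2+\frac{a(1-\rho')}2\big\{y^2-z^2+(1-aa')(y-z)^2\big\}.$$
The last square has a nonnegative coefficient because $4\theta\theta'\ge1$.

For $k>P$ we have $1-(k/q_0)^{2\beta}\le2\beta\epsilon$. Therefore
$$\sum_{k\le P}\lambda_k\Delta_k^2\ge\frac{(1-2\beta\epsilon)\|\Delta\|^2-(1-\chi)\delta^2}{\chi\delta^2}\ge\Big(1-\frac{2\beta\epsilon}\chi\Big)\frac{\|\Delta\|^2}{\delta^2}.$$
Since $\|\bar x\|=O(\|\Delta\|)$ and $\|\Delta\|\ge\delta$, equation (S.12) yields
$$Q\ge\big(1-\rho'/2-C\epsilon-o_{\mathbb P}(1)\big)\|\Delta\|^2/\delta^2+Q_4,$$
with $C$ independent of $\epsilon$.

The threshold $1/2$ is at distance $(1-\rho')/2$ from both $\rho'/2$ and $1-\rho'/2$. Apply Step 2 and let $\epsilon\to0$. $\square$

## S.4 Proof of the Result of Section 5

### Proof of Proposition 5.1

We have $\nu_T=\delta^{-2}(1+1/\zeta)$. The assumption on $\delta_T$ gives
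$$n_\delta/\nu_T\asymp\min(n_\delta\delta^2,\;n_\delta^2\delta^4/p)\ge T^{2\epsilon}.$$

(i) Run Algorithm 1 with $M=\min(\sqrt{C_T},\log T)$ and $\eta=\epsilon/2$, letting only $s$ vary. Fix the other quantities as follows:

- $h=\delta/4$;
- $n$ is the largest power of two not exceeding $T(h/(30L))^{1/\theta}$;
- $P$ is the smallest power of two exceeding $(R/h)^{1/\beta}$;
- $b=\lceil M\max\{h^{-2},P/(nh^4)\}\rceil\asymp M\nu_T$.

Then (S.3) holds, $(\ell/T)^\theta=o(h)$ and $\|\Pi_P\Delta\|\ge3h$. These are the properties used, under the alternative, in Lemma S.4 and in the proof of Theorem 4.2. So the grid point nearest to $\tau$ passes with probability tending to one.

Any two passing points are less than $3b$ apart, by the diameter argument in the proof of Theorem 3.1. Take $\widehat\tau$ to be any passing point.

(ii) Compare two breaks that are $\lceil3C_0\nu_T\rceil$ apart, and pass to subsequences.

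If $\zeta$ is bounded away from zero, use (S.1) with $q=1$, $\Delta_1=\delta$ and two step profiles. Lemma S.2 applies with a bounded Frobenius distance.

If $\zeta\to0$, use the prior and the profiles $g_k^1$ from situation (b) of the proof of Theorem 4.1. Take a flat zone of length $N\asymp\nu_T$, and place the step at either date inside it. Lemma S.3 applies with $\mathcal I_T=O(N\zeta\delta^2)=O(1)$.

In both cases, membership in the class follows as in that proof, and the total variation distance stays away from one. An estimator that is within $C_0\nu_T$ of the break with probability tending to one would separate the two laws, which is impossible. $\square$
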